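# $q$-difference equations modulo $p$

Claude

*Autonomous unpublished manuscript*

## Bézivin's conjecture and the generic Galois group

**Table of contents**

Introduction

Part I. Singular orbits
§1. Singular orbits of $q$-difference modules

Part II. Reduction modulo $\varpi_v$
§2. Separating orbits in the residue fields
§3. Proof of Theorem 1

Part III. The resonant case
§4. Proof of Theorem 2

Part IV. The generic Galois group
§5. Proof of Theorem 3

Appendix. Recurrences coming from Schwarz's list

References

## Introduction

Grothendieck's conjecture on $p$-curvatures predicts that the algebraicity of the solutions of a linear differential equation can be read from its reductions modulo primes. In 1991 Bézivin proposed a $q$-analogue [Be, §5].

Let $K$ be a number field and let $q\in K^\times$ not be a root of unity. Consider a system
$$Y(qx)=A(x)Y(x),\qquad A\in GL_r(K(x)).\tag{$\mathcal S$}$$
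For a finite place $v$, let $\varpi_v$ be a uniformizer and $k_v$ the residue field. If $q$ is a unit at $v$, let $\kappa_v$ be its order in $k_v^\times$, and put $\ell_v=\mathrm{ord}_v(q^{\kappa_v}-1)$.

**Bézivin's conjecture.** *If $(\mathcal S)$ has a fundamental matrix of solutions over $k_v(x)$ for almost all $v$, then it has one over $K(x)$.*

Di Vizio [DV, 7.1.1] obtained this conclusion under a stronger hypothesis, in which one reduces modulo $\varpi_v^{\ell_v}$ instead of $\varpi_v$. She deduced a description of the generic Galois group in the manner of Katz [K], and she conjectured that the two kinds of reduction are globally equivalent [DV, §3]. Di Vizio and Hardouin [DH] extended her theorem to other ground fields.

For algebraic $q$, these proofs need the larger modulus to cancel the denominators $q^n-1$ of a formal solution. What is known about the Wieferich exponents $\ell_v$ is far too weak to dispense with it.

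$$\ast\ \ast\ \ast$$

In this paper we work with the original hypothesis. The system $(\mathcal S)$ has a finite set $\Sigma$ of *singular orbits* in the group $E=\overline{\mathbb Q}^{\times}/q^{\mathbb Z}$. These are the orbits from which no change of basis removes the poles of $A$ and $A^{-1}$.

We call a finite nonempty subset of $E$ *resonant* if no character $E\to\mathbb C^\times$ takes a value on it exactly once. The simplest example is $\{\pm1,\pm\sqrt q\}$.

**Theorem 1.** *Suppose that $(\mathcal S)$ has a fundamental matrix over $k_v(x)$ for a set of places of Dirichlet density $1$. Then it has a fundamental matrix over $K(x)$ in each of the following cases:*

*a) $\Sigma$ is not resonant;*

*b) the identity component of the Galois group of $(\mathcal S)$ is solvable.*

For a scalar equation, it is enough to inspect one coefficient.

**Corollary.** *Consider an equation of any order*
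$$a_r(x)y(q^rx)+\dots+a_0(x)y(x)=0,\qquad a_i\in K[x],\quad a_0a_r\ne0,$$
*and let $a$ be either $a_0$ or $a_r$. Bézivin's conjecture holds for this equation, even with a set of places of density $1$, in each of the following cases:*

*i) the nonzero roots of $a$ lie in at most three $q$-orbits;*

*ii) there is no prime $\ell$ such that the splitting field of $a$ over $K$ contains $\mathbb Q(\mu_\ell,q^{1/\ell})$;*

*iii) no positive power of $q$ lies in the group generated by the nonzero roots of $a$.*

Thus, for fixed coefficients, the conjecture holds for every $q$ outside a multiplicative group of finite rank.

The remaining case can be reduced to a statement about $q$ alone. Put
$$W(m)=\sum_{n\le m}\ \sum_{v\text{ finite}}\max\bigl(0,\mathrm{ord}_v(q^n-1)-1\bigr)\log\#k_v .$$
Trivially $W(m)=O(m^2)$.

**Theorem 2.** *If $W(m)=o(m^2)$, then Bézivin's conjecture holds for every system $(\mathcal S)$. In particular, it follows from the $abc$ conjecture for the field $\mathbb Q(q)$.*

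These results let us lower the modulus in the arithmetic description of the Galois group.

**Theorem 3.** *Suppose that $\Sigma$ has no resonant subset, or that the identity component of the Galois group is solvable, or that $W(m)=o(m^2)$. Then the generic Galois group of $(\mathcal S)$ is the smallest algebraic group whose reduction modulo $\varpi_v$ contains the $\kappa_v$-curvature for almost all $v$.*

We fall short of an unconditional proof of the whole conjecture. A counterexample would have a nontrivial connected perfect Galois group and a resonant singular set, and it would disprove $abc$.

$$\ast\ \ast\ \ast$$

The proof of Theorem 1 uses no estimate of sizes, so the numbers $\ell_v$ do not occur in it. A singular orbit forces the curvature to be nontrivial unless it meets another singular orbit modulo $\varpi_v$. We control these collisions by showing that every finite order character of a finitely generated multiplicative group becomes a power map modulo many places.

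This last fact rests on a theorem of Perucca [Pe], which develops a method of Khare and Prasad [KP]. It takes the place of the theorem of Schinzel used in [DV, §6] for the exponents at $0$ and $\infty$. Our singular orbits are the $q$-analogue of van Hoeij's finite singularities [vH]. Equations of rank one were studied by van der Put in notes mentioned in [DV], and we claim no novelty in that case. Theorem 2 uses the Borel–Dwork method of Hankel determinants and follows the general plan of [DV, §8]. The use of $abc$ to bound Wieferich exponents is due to Silverman [Si].

The paper is organized as follows. Part I introduces singular orbits. Parts II, III and IV prove the three theorems in order. The appendix concerns the shift $x\mapsto x+1$, for which collisions do produce counterexamples, irreducible and of every rank.

# Part I. Singular orbits

## 1. Singular orbits of $q$-difference modules

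### 1.1. Notation

We fix an embedding $\overline{\mathbb Q}\subset\mathbb C$, and we put $F=\overline{\mathbb Q}(x)$ and $\varphi f(x)=f(qx)$.

A *$q$-difference module* is a finite dimensional $F$-vector space $M$ with a $\varphi$-semilinear bijection $\Phi$. Given a basis, we write $\Phi(y)=A^{-1}\varphi(y)$, so that the fixed vectors are the solutions of $(\mathcal S)$. Then
$$\Phi^n(y)=A_n^{-1}\varphi^n(y),\qquad A_n(x)=A(q^{n-1}x)\cdots A(qx)A(x).$$
A change of basis replaces $A_n$ by $\varphi^n(P)A_nP^{-1}$, with $P\in GL_r(F)$.

The module is *trivial* if it is spanned by its fixed vectors. Since $F=\overline{\mathbb Q}\otimes_KK(x)$, a system over $K(x)$ whose module is trivial has a fundamental matrix over $K(x)$.

We write $\langle M\rangle^\otimes$ for the category of subquotients of finite sums of tensor products of copies of $M$ and its dual.

**Definition 1.1.1.** *We say that $M$ satisfies $(B)$ if, over some number field $K$ of definition of $q$ and $A$, we have*
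$$A_{\kappa_v}\equiv I\pmod{\varpi_v}$$
*for a set of places $v$ of density $1$.*

By Hilbert's Theorem 90, this congruence is equivalent to the existence of a fundamental matrix over $k_v(x)$.

If the condition holds over $K$, it holds over every finite extension, so we may enlarge $K$ freely. It does not depend on the basis, because $\varphi^{\kappa_v}$ is the identity on $k_v(x)$. Using Kronecker products and block triangular forms, one sees that it passes to every object of $\langle M\rangle^\otimes$. The same remarks apply with "almost all" in place of "density $1$".

### 1.2. Regular and singular orbits

For $b\in\overline{\mathbb Q}$, let $\mathcal O_b\subset F$ be the local ring at $b$. Then
$$\varphi(\mathcal O_{qb})=\mathcal O_b,\qquad \Phi(\mathcal O_{qb}^r)=A^{-1}\mathcal O_b^r.$$

**Definition 1.2.1.** *An orbit $\alpha\in E$ is regular for $M$ if there are $\mathcal O_b$-lattices $L_b\subset M$, for $b\in\alpha$, such that $\Phi(L_{qb})=L_b$ for all $b$ and $L_b=\mathcal O_b^r$ for almost all $b$. Otherwise it is singular. We write $\Sigma(M)$ for the set of singular orbits.*

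This notion is independent of the basis. An orbit containing no pole of $A^{\pm1}$ is regular, so $\Sigma(M)$ is finite.

**Lemma 1.2.2.** *Suppose that the poles of $A^{\pm1}$ in $aq^{\mathbb Z}$ are among $a,qa,\dots,q^{m-1}a$. Then this orbit is regular if and only if $A_m\in GL_r(\mathcal O_a)$.*

**Proof.** A family as in (1.2.1) must have $L_{q^ja}=\mathcal O^r_{q^ja}$ for $j\ge m$ and for $j\le0$. It is therefore given by $L_{q^ja}=\Phi^{m-j}(\mathcal O_{q^ma}^r)$. This formula defines a family of the required kind exactly when $A_m^{-1}\mathcal O_a^r=\mathcal O_a^r$. ∎

**Lemma 1.2.3.**

*1) We have $\Sigma(N)\subset\Sigma(M)$ for every $N$ in $\langle M\rangle^\otimes$.*

*2) There is a basis of $M$ in which all the poles of $A^{\pm1}$ in $\overline{\mathbb Q}^\times$ lie in singular orbits.*

**Proof.** 1) A family as in (1.2.1) induces such families on sums, tensor products and duals. It also induces one on a submodule by intersection, and on a quotient by projection.

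2) Choose lattices as in (1.2.1) on the finitely many regular orbits that contain a pole of $A^{\pm1}$. At every other $b\neq0$, take $L_b=\mathcal O_b^r$. Then $\bigcap_bL_b$ is a free $\overline{\mathbb Q}[x,x^{-1}]$-module whose localizations are the $L_b$. Any basis of it has the required property. ∎

### 1.3. Modules without singular orbits

**Proposition 1.3.1.** *Suppose that $\Sigma(M)=\emptyset$ and that $M$ becomes trivial over $\overline{\mathbb Q}((x))$ and over $\overline{\mathbb Q}((1/x))$. Then $M$ is trivial.*

**Proof.** By (1.2.3), there is a $\Phi$-stable $\overline{\mathbb Q}[x,x^{-1}]$-lattice $L\subset M$.

The formal trivialization at $0$ gives an $F$-linear injection $\iota:M\to\overline{\mathbb Q}((x))^r$ with $\iota\Phi=\varphi\iota$. Hence $L_0=\iota^{-1}(\overline{\mathbb Q}[[x]]^r)$ is a $\Phi$-stable lattice at $0$. We obtain a lattice $L_\infty$ at infinity in the same way.

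These three lattices define a vector bundle on $\mathbb P^1$. Consequently
$$H=L\cap x^{-n}L_0\cap L_\infty$$
is finite dimensional over $\overline{\mathbb Q}$, and it spans $M$ when $n$ is large. It is stable under $\Phi$.

Now $\varphi$ multiplies the coefficient of $x^j$ by $q^j$, and these scalars are distinct. A series killed by a nonzero polynomial in $\varphi$ is therefore a finite sum of terms $c_jx^j$. Each term is the image of the series under some polynomial in $\varphi$. Thus $H$ is spanned by vectors $h$ with $\Phi h=q^jh$ for some $j$. The corresponding vectors $x^{-j}h$ are fixed, and they span $M$. ∎

# Part II. Reduction modulo $\varpi_v$

## 2. Separating orbits in the residue fields

### 2.1. Characters and power maps

We use the following case of Perucca's theorem.

> **[Pe, Main Theorem]** *Let $\delta_1,\dots,\delta_s\in K^\times$ be multiplicatively independent, and let $N\ge1$. There is a set of places of positive Dirichlet density at which the reduction of $(\delta_1,\dots,\delta_s)$ has order prime to $N$.*

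**Proposition 2.1.1.** *Let $\Gamma\subset\overline{\mathbb Q}^\times$ be an infinite finitely generated group, and let $\psi$ be a character of $\Gamma$ of finite order. For every sufficiently large number field $K$, there is a set of places $v$ of positive density, and for each of them an integer $e$, such that*
$$\psi(\gamma)\equiv\gamma^e\pmod{\varpi_v}\qquad\text{for all }\gamma\in\Gamma.$$

**Proof.** Write $\Gamma=\mu_w\times\gamma_1^{\mathbb Z}\times\dots\times\gamma_s^{\mathbb Z}$. Since $\mu_w$ is cyclic, there is an integer $j\ge1$ with $\psi(\zeta)=\zeta^j$ on $\mu_w$.

Choose roots of unity $\xi_i$ with $\xi_i^j=\psi(\gamma_i)$. Let $N$ be a common multiple of $w$ and of the orders of the $\xi_i$. Let $K$ be any number field containing $\Gamma$ and the $\xi_i$.

The numbers $\delta_i=\gamma_i/\xi_i$ are multiplicatively independent. Take a place at which the order $n$ of $(\delta_1,\dots,\delta_s)$ is prime to $N$. Choose $e'$ with $e'\equiv0\pmod n$ and $e'\equiv1\pmod N$. Then $\gamma_i^{e'}\equiv\xi_i$, and $\zeta^{e'}=\zeta$ for $\zeta\in\mu_w$. So we may take $e=je'$. ∎

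We say that two numbers *collide at $v$* if their quotient is congruent to a power of $q$ modulo $\varpi_v$.

**Corollary 2.1.2.** *Let $a_1,\dots,a_t\in\overline{\mathbb Q}^\times$, and let $\psi:E\to\mathbb C^\times$ be any character. For every sufficiently large $K$, there is a set of places of positive density at which $a_i$ and $a_j$ can collide only if $\psi(a_i)=\psi(a_j)$.*

**Proof.** Let $\Gamma$ be generated by $q$ and the $a_i$. Torsion points are Zariski dense in the diagonalizable group $\mathrm{Hom}(\Gamma/q^{\mathbb Z},\mathbb C^\times)$. Hence this group contains a character $\psi'$ of finite order that separates every pair $a_i,a_j$ separated by $\psi$.

Apply (2.1.1) to $\psi'$. If $a_i/a_j\equiv q^k$, then
$$\psi'(a_i/a_j)\equiv q^{ke}\equiv\psi'(q)^k=1.$$
Outside finitely many places this forces $\psi'(a_i)=\psi'(a_j)$, and so $\psi(a_i)=\psi(a_j)$. ∎

### 2.2. Resonant sets

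For a prime $\ell$, the group $E[\ell]\simeq(\mathbb Z/\ell)^2$ is generated by the classes of $\mu_\ell$ and of $q^{1/\ell}$.

**Lemma 2.2.1.** *A resonant set $\Sigma$ has at least four elements. The group generated by the quotients of its elements contains $E[\ell]$ for some prime $\ell$.*

**Proof.** Fix $\alpha\in\Sigma$. The character group of $E$ is the union of the proper subgroups $\{\psi:\psi(\beta)=\psi(\alpha)\}$, for $\beta\in\Sigma\smallsetminus\{\alpha\}$. No group is a union of fewer than three proper subgroups, so $\#\Sigma\ge4$.

Let $\Delta$ be the group generated by the quotients. If it contains no $E[\ell]$, its torsion subgroup is cyclic. Being finitely generated, $\Delta$ then embeds in $\mathbb C^\times$. The embedding extends to a character of $E$ that is injective on $\Sigma$, a contradiction. ∎

**Remark 2.2.2.** The $\ell$-torsion of $\overline{k_v}^{\times}/\langle q\rangle$ is cyclic. Thus every element of $E[\ell]$ collides with another at almost every place, and no better choice of places can separate them.

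## 3. Proof of Theorem 1

### 3.1. The points $0$ and $\infty$

The following lemma is [DV, 6.2.3], with density $1$ in place of "almost all".

**Lemma 3.1.1.** *If $M$ satisfies $(B)$, it has a basis in which $A$ is regular at $0$ and $A(0)=I$. Moreover, $M$ becomes trivial over $\overline{\mathbb Q}((x))$ and over $\overline{\mathbb Q}((1/x))$.*

**Proof.** By [DV, 6.2.2], a module whose curvature is unipotent modulo $\varpi_v$ for a set of places of density $1$ is regular singular at $0$, with exponents in $q^{\mathbb Z}$. Truncating a formal change of basis and applying shearing transformations [S, 1.1.1], we find a basis of $M$ in which $A\in GL_r(\mathcal O_0)$ and $A(0)$ is unipotent.

We have $A(0)^{\kappa_v}\equiv I$ for infinitely many $v$. As $\kappa_v$ is prime to the residue characteristic, $A(0)\equiv I$ at these places. Hence $A(0)=I$.

Write $A=\sum A^{(j)}x^j$. The relations
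$$Y_0=I,\qquad (q^n-1)Y_n=\sum_{j=1}^nA^{(j)}Y_{n-j}\tag{3.1.1.1}$$
define a formal fundamental matrix $Y=\sum Y_nx^n$. At infinity, replace $x$ by $1/x$ and $q$ by $q^{-1}$. ∎

By (1.3.1), a module satisfying $(B)$ is therefore trivial as soon as it has no singular orbit.

### 3.2. The non-resonant case

Choose a basis as in (1.2.3, 2). Choose representatives $a_1,\dots,a_t$ of the singular orbits, and an integer $m$, such that the nonzero poles of $A^{\pm1}$ lie in
$$Z=\{q^ja_i:1\le i\le t,\ 0\le j<m\}.$$
Enlarge $K$ so that it contains $Z$, and denote reduction by a bar. Almost every place is *good*, in the following sense:

- $q$ and the elements of $Z$ are units, and the elements of $Z$ have distinct reductions;
- $\bar A\in GL_r(k_v(x))$, and the nonzero poles of $\bar A^{\pm1}$ lie in $\bar Z$;
- the order at each $a_i$ of each nonzero entry of $A_m^{\pm1}$ is unchanged by reduction.

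**Theorem 3.2.1.** *If $M$ satisfies $(B)$ and is not trivial, then $\Sigma(M)$ is resonant.*

**Proof.** The set $\Sigma(M)$ is nonempty by 3.1. Suppose that it is not resonant. After renumbering, there is a character $\psi$ with $\psi(a_j)\ne\psi(a_1)$ for all $j\ne1$.

A set of positive density meets a set of density $1$ in infinitely many places. So (2.1.2) gives a good place $v$ such that $\bar A_{\kappa_v}=I$ and $a_1$ collides with no other $a_j$.

Put $\kappa=\kappa_v$. Since $v$ is good, $\kappa\ge m$, and
$$I=\bar A(\bar q^{\,\kappa-1}x)\cdots\bar A(\bar q^{\,m}x)\,\bar A_m(x).$$
The points $\bar q^{\,j}\bar a_1$, for $m\le j<\kappa$, lie outside $\bar Z$. Hence all the factors except possibly the last are regular and invertible at $\bar a_1$, and so the last one is too.

As $v$ is good, $A_m\in GL_r(\mathcal O_{a_1})$. By (1.2.2), the orbit of $a_1$ is regular, a contradiction. ∎

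This proves Theorem 1 a).

### 3.3. The solvable case

When the matrices commute, information obtained from different characters can be added up. Resonance is then harmless.

**Proposition 3.3.1.** *Suppose that $M$ satisfies $(B)$ and either has rank one or is an extension of two trivial modules of rank one. Then $M$ is trivial.*

**Proof.** We may take $A$ with values in $H=\mathbb G_m$, or in $H=\mathbb G_a$ viewed as the upper unitriangular subgroup of $GL_2$. Choose $a_i$, $m$ and $Z$ as in 3.2, except that the $a_i$ now represent all the orbits containing a pole of $A^{\pm1}$.

Let $u$ be a new variable, and let $s_i$ be the class of $A_m(a_iu)$ in
$$H(\overline{\mathbb Q}(u))/H(\mathcal O_1).$$
For $\mathbb G_m$ this class is an integer, the order at $u=1$. For $\mathbb G_a$ it is a polar part at $u=1$. We write both groups additively. By (1.2.2), it suffices to show that every $s_i$ is zero.

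At a good place with $\bar A_{\kappa_v}=I$, we have
$$\prod_{b\in\bar a_i\langle\bar q\rangle}\bar A(bu)=I.$$
The factors with $b\notin\bar Z$ are regular and invertible at $u=1$. Hence the sum of the $\bar s_j$, over all $j$ such that $a_j$ collides with $a_i$, is zero.

Let $\psi$ be a character of $E$. At the places supplied by (2.1.2), each set $\{j:\psi(a_j)=c\}$ is a union of collision classes. So $\sum_{\psi(a_j)=c}s_j$ reduces to zero at infinitely many places, and it is therefore zero.

For any additive map $\lambda$ from the group of classes to $\mathbb Q$, we deduce that
$$\sum_j\lambda(s_j)\,\psi(a_j)=0\qquad\text{for every }\psi.$$
The functions $\psi\mapsto\psi(a_j)$ are distinct characters of $\mathrm{Hom}(E,\mathbb C^\times)$, so they are linearly independent. Thus $\lambda(s_j)=0$ for every $\lambda$. Since the group of classes is torsion free, $s_j=0$. ∎

Let $M$ satisfy $(B)$. By (3.1.1), the solutions in $\overline{\mathbb Q}((x))$ define a fibre functor on $\langle M\rangle^\otimes$. Let $G$ be its Tannakian group, that is, the Galois group of $M$. The generic Galois group is a form of $G_F$ [DV, 9.3.3].

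**Theorem 3.3.2.** *If $M$ satisfies $(B)$, then $G$ is connected and equal to its derived group.*

**Proof.** Let $N$ be an object of $\langle M\rangle^\otimes$ on which $G$ acts through a finite quotient. A formal fundamental matrix of $N$ is a point of a finite torsor over $F$. Its entries therefore generate a finite extension $F'\subset\overline{\mathbb Q}((x))$ of $F$, stable under $\varphi^{\pm1}$.

The branch locus of $F'/F$ is finite and stable under multiplication by $q$, so it is contained in $\{0,\infty\}$. Thus $F'=F(x^{1/n})$, and the inclusion in $\overline{\mathbb Q}((x))$ forces $n=1$. So $N$ is trivial, and $G$ is connected.

If $G$ were not perfect, it would have a quotient isomorphic to $\mathbb G_m$ or $\mathbb G_a$. This would give a nontrivial object of $\langle M\rangle^\otimes$ of one of the two kinds excluded by (3.3.1). ∎

A perfect solvable group is trivial, so Theorem 1 b) follows.

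### 3.4. Proof of the corollary

Let $A$ be the companion matrix of the equation, and suppose that its module $M$ satisfies $(B)$. The finite poles of $A$ are roots of $a_r$, and those of $A^{-1}$ are roots of $a_0$.

By (3.3.1), the module $\det M$ is trivial. Hence, in the situation of (1.2.2), the determinant of $A_m$ is a unit of the local ring. An orbit is therefore regular as soon as one of $A$, $A^{-1}$ has no pole on it. So every singular orbit contains a root of $a_r$ and a root of $a_0$.

Suppose that $M$ is not trivial, and let $\Delta$ be the group generated by the nonzero roots of $a$. By (3.2.1) and (2.2.1), these roots occupy at least four orbits, which contradicts i). The same results show that $\Delta q^{\mathbb Z}$ contains $\mu_\ell$ and $q^{1/\ell}$ for some prime $\ell$, which contradicts ii). Finally, writing $q^{1/\ell}=\delta q^k$ with $\delta\in\Delta$ gives $q^{1-k\ell}\in\Delta$, which contradicts iii). ∎

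# Part III. The resonant case

## 4. Proof of Theorem 2

We normalize the absolute values of $K$ so that $|\varpi_v|_v=1/\#k_v$ and the product formula holds. The norm of a matrix is the largest absolute value of its entries.

### 4.1. The function $W$

For each fixed place $v$ and for $n\ge2$, we have
$$\log^+|q^n-1|_v^{-1}=O(\log n).\tag{4.1.1}$$
This is elementary unless $v$ is archimedean and $|q|_v=1$. In that case it is Baker's inequality $|q^n-1|_v\ge n^{-c}$ [Se, 8.2].

Only finitely many places ramify in a finite extension. So (4.1.1) shows that the condition $W(m)=o(m^2)$ does not depend on the number field containing $q$.

**Lemma 4.1.2.** *The $abc$ conjecture for $K$ implies that $W(m)=o(m^2)$.*

**Proof.** Put $h(z)=\sum_v\log^+|z|_v$. Let $\rho_n$ be the sum of $\log\#k_v$ over the places with $\mathrm{ord}_v(q^n-1)>0$. Applied to $q^n+(1-q^n)=1$, the $abc$ conjecture gives
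$$nh(q)\le(1+\varepsilon)\rho_n+O_\varepsilon(1).$$
The $n$-th term of $W$ is at most
$$h(q^n-1)-\rho_n\le nh(q)-\rho_n+O(1)\le\varepsilon nh(q)+O_\varepsilon(1).$$
Sum over $n\le m$ and let $\varepsilon$ tend to $0$. ∎

### 4.2. Denominators of the formal solution

Suppose from now on that $A_{\kappa_v}\equiv I\pmod{\varpi_v}$ for almost all $v$. After enlarging $K$, we may assume by (3.1.1) that $A(0)=I$. Let $Y=\sum Y_nx^n$ be given by (3.1.1.1), and put
$$h_v(m)=\log\max_{0\le n\le m}|Y_n|_v\ge0.$$

**Proposition 4.2.1.** *We have $\sum_vh_v(m)\le W(m)+O(m\log m)$.*

**Proof.** At any fixed place, $|A^{(j)}|_v$ grows at most geometrically. Induction in (3.1.1.1) gives a constant $C_v\ge1$ such that
$$|Y_n|_v\le C_v^n\prod_{k=1}^n\max\bigl(1,|q^k-1|_v^{-1}\bigr).\tag{4.2.1.1}$$
Thus $h_v(m)=O(m\log m)$ by (4.1.1), and we may discard finitely many places.

At each remaining place, $q$ is a unit, the power series $A$ has integral coefficients, and $A_\kappa\equiv I$ coefficientwise, where $\kappa=\kappa_v$.

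If $\kappa\nmid n$, then $q^n-1$ is a unit, and (3.1.1.1) gives $h_v(n)=h_v(n-1)$.

If $\kappa\mid n$, we use instead the equation $Y(q^\kappa x)=A_\kappa(x)Y(x)$, which gives
$$(q^{\kappa n}-1)Y_n=\sum_{j=1}^nA_\kappa^{(j)}Y_{n-j}.$$
Every $A^{(j)}_\kappa$ in this sum is divisible by $\varpi_v$. The quotient $(q^{\kappa n}-1)/(q^n-1)$ is congruent to $\kappa$, so it is a unit. Therefore
$$h_v(n)\le h_v(n-1)+\bigl(\mathrm{ord}_v(q^n-1)-1\bigr)\log\#k_v.$$
It remains to sum over $n$ and $v$. ∎

### 4.3. Hankel determinants

Let $y=\sum y_nx^n$ be an entry of $Y$, and put $H_n=\det(y_{i+j})_{0\le i,j<n}$. Since $q$ is not a root of unity, there is a place $v_0$ with $|q|_{v_0}>1$.

**Proposition 4.3.1.** *There is a constant $c>0$ such that $\log|H_n|_{v_0}\le-cn^3$ for all large $n$.*

**Proof.** We drop the index $v_0$. By (4.2.1.1), we have $|Y_n|\le e^{O(n)}$. So $Y$ is analytic and bounded on some disk $|x|\le\rho$.

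Write $A=\widetilde A/D$, where $\widetilde A$ is a polynomial matrix and $D$ is a polynomial with $D(0)=1$. Let $d\ge1$ bound their degrees. For $s\ge1$, put $D_s(x)=\prod_{i=1}^sD(q^{-i}x)$. Then
$$D_s(x)Y(x)=\widetilde A(q^{-1}x)\cdots\widetilde A(q^{-s}x)\,Y(q^{-s}x).$$
The right side is analytic on $|x|\le R=\rho|q|^s$. It is bounded there by $e^{Cs^2}$, with $C$ independent of $s$. Writing $D_sy=\sum z_kx^k$, Cauchy's inequality gives
$$|z_k|\le e^{Cs^2}R^{-k}.$$

Take $s=\lfloor\varepsilon n\rfloor$ with $0<\varepsilon\le1/(2d)$, and take $n$ so large that $R\ge1$. The polynomial $D_s$ has degree at most $ds$ and constant term $1$. A unitriangular column operation therefore replaces the $j$-th column of the Hankel matrix by $(z_{i+j})_i$, for every $j\ge ds$.

The entries of the first $ds$ columns are at most $e^{O(n)}$. Those of the new $j$-th column are at most $e^{Cs^2}R^{-j}$. Hence
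$$\log|H_n|\le Cs^2n-\log R\sum_{j=ds}^{n-1}j+O(n^2)\le\Bigl(C\varepsilon^2-\tfrac38\,\varepsilon\log|q|\Bigr)n^3+O(n^2).$$
For small $\varepsilon$, the coefficient of $n^3$ is negative. ∎

### 4.4. Conclusion of the proof

Expanding the determinant and using (4.2.1), we get
$$\sum_{v\ne v_0}\log^+|H_n|_v\le n\,W(2n)+O(n^2\log n).$$
If $W(m)=o(m^2)$, the right side is $o(n^3)$. By (4.3.1) and the product formula, $H_n=0$ for all large $n$. Kronecker's criterion then shows that $y$ is rational. Hence $Y\in GL_r(K(x))$. Together with 4.1, this proves Theorem 2. ∎

# Part IV. The generic Galois group

## 5. Proof of Theorem 3

### 5.1. The precise statement

The generic Galois group $Gal(M)\subset GL(M)$ is the stabilizer of all $q$-difference submodules of all finite sums of mixed tensor powers of $M$ [DV, 9.3]. It acts on every object of $\langle M\rangle^\otimes$, and it acts trivially on the trivial objects.

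By Chevalley's theorem, any algebraic subgroup of $GL(M)$ is the stabilizer of an $F$-line $L$ in such a sum $N$. Following [DV, 10.1], we say that the subgroup *contains the curvatures modulo $\varpi_v$* if $L$ can be chosen so that its reduction is stable under $\Phi^{\kappa_v}$ for almost all $v$.

The group $Gal(M)$ has this property, because it is the stabilizer of a submodule of rank one. Theorem 3 therefore amounts to the following.

**Theorem 5.1.1.** *Suppose that $M$ satisfies one of the three hypotheses of Theorem 3. Let $L$ be a line in an object $N$ of $\langle M\rangle^\otimes$, whose reduction modulo $\varpi_v$ is stable under $\Phi^{\kappa_v}$ for almost all $v$. Then $Gal(M)$ stabilizes $L$.*

### 5.2. The proof

We adapt the argument of [K] and [DV, 10.3].

The first two hypotheses of Theorem 3 pass to every object of $\langle M\rangle^\otimes$: the first by (1.2.3), and the second because the Galois group of such an object is a quotient of that of $M$. The third concerns only $q$. By Theorems 1 and 2, Bézivin's conjecture thus holds throughout $\langle M\rangle^\otimes$.

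Let $e$ span $L$, and let $V$ be the submodule that it generates. For some $\nu$, the vectors $e,\Phi e,\dots,\Phi^{\nu-1}e$ form a basis of $V$. The curvature commutes with $\Phi$, so it is diagonal in this basis modulo almost every $\varpi_v$.

Let $\pi\in\mathrm{End}(V)$ be the projection onto $L$ along the other basis vectors. The curvature acts on $\mathrm{End}(V)$ by conjugation. It therefore fixes the reduction of $\pi$, and also those of the $\Phi^i\pi$.

Hence the submodule of $\mathrm{End}(V)$ generated by $\pi$ has trivial curvature modulo almost every $\varpi_v$, and so it is trivial. It follows that $Gal(M)$ commutes with $\pi$ and stabilizes its image $L$. ∎

# Appendix. Recurrences coming from Schwarz's list

For the shift $x\mapsto x+1$, any two rational numbers collide modulo almost every prime. The analogue of Bézivin's conjecture is known to fail in rank one (cf. [PS, Ch. 5]), for instance for the equation of $\Gamma(x+\frac12)/\Gamma(x)$. Here we show that it also fails for irreducible systems of higher rank, so that colliding singularities can cancel in a non-commutative way.

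Let $R_0,R_1\in M_r(K)$. Consider the Fuchsian system
$$\frac{df}{dz}=\Bigl(\frac{R_0}{z}+\frac{R_1}{z-1}\Bigr)f\tag{$\mathcal E$}$$
and its Mellin transform
$$(x+1+R_0+R_1)\,u(x+1)=(x+R_0)\,u(x).\tag{$\mathcal R$}$$

**Proposition A.1.**

*1) If $(\mathcal E)$ has zero $p$-curvature at a place $v\mid p$ where $R_0$ and $R_1$ are integral, then $(\mathcal R)$ has a fundamental matrix over $k_v(x)$.*

*2) If $(\mathcal E)$ is irreducible and $R_1$ has no integer eigenvalue, then $(\mathcal R)$ is irreducible over $\overline{\mathbb Q}(x)$.*

**Proof.** 1) Define a linear map $J:k_v[z]\to k_v(x)$ by $J(z^j)=1/(x+j)$. On monomials one checks that
$$J(zf)(x)=J(f)(x+1),\qquad J\bigl(z(1-z)f'\bigr)(x)=(x+1)J(f)(x+1)-xJ(f)(x).$$
Hence $J$ sends polynomial solutions of $(\mathcal E)$ to solutions of $(\mathcal R)$. With $t=1-z$, we also have
$$J(t^e)=\frac{e!}{x(x+1)\cdots(x+e)}.$$

The system $(\mathcal E)$ reads $\nabla f=0$, where $\nabla=t\frac d{dt}-R_1+\frac{t}{z}R_0$. Zero $p$-curvature means that $\nabla^p=\nabla$. Reducing modulo $t$ gives $R_1^p=R_1$. So $k_v^r$ has a basis of eigenvectors $w_i$ of $R_1$, with eigenvalues $e_i\in\{0,\dots,p-1\}$.

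The vector $(1-\nabla^{p-1})(t^{e_i}w_i)$ is a solution congruent to $t^{e_i}w_i$ modulo $t^{e_i+1}$. Multiplying it by a power of $z^p$ gives a polynomial solution $f_i$ with the same leading term. At infinity,
$$J(f_i)=x^{-e_i-1}\bigl(e_i!\,w_i+O(1/x)\bigr).$$
Since $e_i!\ne0$ in $k_v$, these $r$ solutions are linearly independent over $k_v(x)$.

2) Let $N$ be the module over $\mathcal D=\overline{\mathbb Q}[z,z^{-1}]\langle d/dz\rangle$ presented by the matrix
$$z(1-z)\frac d{dz}-(1-z)R_0+zR_1.$$
As $R_1$ has no integer eigenvalue, $N$ has no nonzero submodule or quotient supported at $z=1$. Since $(\mathcal E)$ is irreducible, $N$ is simple.

Sending $z$ to the shift and $z\,d/dz$ to $-x$ identifies $\mathcal D$ with the ring of difference operators with polynomial coefficients. Under this identification, $\overline{\mathbb Q}(x)\otimes_{\overline{\mathbb Q}[x]}N$ is the module of $(\mathcal R)$. A nonzero Ore localization of a simple module is simple. ∎

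Take for $(\mathcal E)$ an irreducible hypergeometric system with finite monodromy, and add a suitable rational scalar to $R_1$. Schwarz's list gives such systems in rank $2$, and the list of Beukers and Heckman [BH] gives them in every rank.

**Corollary A.2.** *For every $r\ge2$, there is an irreducible system of linear recurrences of rank $r$ over a number field that has a full set of rational solutions modulo almost every prime.*
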